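\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sW}{{\mathcal W}}

\begin{document}

\begin{center}
{\Large\bf Complete Sequences $\lfloor t\alpha^n\rfloor$ with a Prescribed Base}\\[1.2em]
(Claude. Autonomous unpublished manuscript)\\[1.2em]
{\bf ABSTRACT}
\end{center}

Graham asked for which $t>0$ and $\alpha>1$ every large integer is a sum of distinct terms of the sequence $\lfloor t\alpha^n\rfloor$. The range that has remained open is $1<\alpha<(1+\sqrt5)/2$. For every rational base $\alpha$ in this range we show that the answer is positive for all $t$ outside a set of Hausdorff dimension less than one. For $\alpha=3/2$ the exceptional set has dimension at most $6/7$.

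The exceptional set also has dimension less than one for every algebraic base in the range that is not a root of a nonzero polynomial with coefficients $0,\pm1$. For every Pisot base in the range it has measure zero.

\section{Introduction}

A sequence of nonnegative integers is {\em complete} if every sufficiently large integer is a sum of terms with distinct indices. It is {\em strongly complete} if it stays complete after the removal of any finite set of terms. Graham \cite{Gr71} asked for which pairs $(t,\alpha)$ the sequence
$$S(t,\alpha)=(\lfloor t\alpha^n\rfloor)_{n\ge1}$$
is complete. The question was repeated by Erd\H{o}s and Graham \cite[p.~57]{EG80}, and is Problem 349 in Bloom's list \cite{Bl}.

Graham \cite{Gr64} solved the case $0<t<1$, $1<\alpha<2$ in 1964. Van Doorn \cite{vD26} recently finished the case $\alpha\ge\varphi:=(1+\sqrt5)/2$, where completeness fails for all large $t$. For $1<\alpha<\varphi$, Graham conjectured that $S(t,\alpha)$ is always complete. This needs qualification: Dubickas \cite{Du06} found a Salem number $\alpha=1.2527\ldots$ and a value of $t$ for which all the terms are even; see also \cite{Fa26} and \cite{Ge26}. For $\alpha=3/2$, a proof covering every $t$ would solve Mahler's problem \cite{Ma68}, because a $Z$-number $\xi$ makes every term of $S(2\xi,3/2)$ even. The natural question for a given base is therefore whether completeness holds for almost every $t$.

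The positive results known to us for $1<\alpha<\varphi$ restrict either $t$ or $\alpha$. Van Doorn \cite{vD26} proves completeness in several regions, in each of which $t$ is bounded in terms of $\alpha$. For $\alpha=3/2$ these give $t<4/3$. A criterion of Fan \cite{Fa26} applies when $\alpha\le2^{1/3}$, provided that $\sum_n\|\theta\lfloor t\alpha^n\rfloor\|$ diverges for every $\theta\notin\zz$. His method splits the sequence into three parts, and so needs several terms in each dyadic interval.

In this paper we answer the question for every rational base below $\varphi$, and for a large class of other bases. In particular,
$$\lfloor t(3/2)^n\rfloor\ \mbox{ is strongly complete for all $t$ outside a set of dimension at most $6/7$.}$$
The precise statements are in \S2.

We study the tree of remainders that arises when one tries to represent an integer, deciding on the largest terms first. If the sequence is incomplete, some of these trees have many pairs of branches that meet exactly, and no pairs that miss by a small nonzero amount. A small change in one term would turn an exact meeting into a near miss. Such a tree therefore determines nearly the whole sequence, and counting shows that few sequences can occur.

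Several ingredients have earlier sources. The branching property below the golden ratio (Lemma~\ref{le31}) goes back to Erd\H{o}s, Jo\'o and Komornik \cite{EJK90}, and in quantitative form to Feng and Sidorov \cite{FS11}. The separation hypothesis, and the idea of combining it with sums of many pieces, come from Hochman \cite{Ho14}. Chains of small differences were used to fill intervals by Erd\H{o}s and Komornik \cite{EK98}. Passing to the worst root of a tree to obtain recursive inequalities is a device used by Krasikov and Lagarias \cite{KL03}.

\section{Main Result}

Fix $\alpha$ with $1<\alpha<\varphi$. Constants may depend on $\alpha$ without further mention. Put
\begin{equation}\label{eq21}
c:=\frac1{\alpha-1},\qquad \eta:=\frac{c-\alpha}{2(\alpha+1)},\qquad
\ell_0:=\min\{\ell\ge1:\ \alpha^\ell\eta\ge1+2\eta\}.
\end{equation}
The condition $\alpha<\varphi$ says exactly that $\eta>0$. Also $\eta<c/4$.

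Let $Q>1$. We call $\ell$ a {\em separating length} if
\begin{equation}\label{eq22}
|P(\alpha)|\ge Q^{-\ell}
\end{equation}
for every nonzero polynomial $P$ of degree less than $\ell$ with coefficients in $\{0,\pm1\}$. We say that $\alpha$ is {\em separated with constant $Q$} if there are infinitely many separating lengths.

A nonzero root of such a polynomial is an algebraic unit. Hence a rational base $p/q$ is never a root, and it is separated with constant $q$. More generally, if $\alpha$ is algebraic of degree $d$ and Mahler measure $M$, and $P(\alpha)\ne0$, then taking norms gives $|P(\alpha)|\ge\ell^{1-d}M^{-\ell}$. Thus every algebraic $\alpha$ that is not a root of one of these polynomials is separated, with any constant $Q>M$.

For an integer $F\ge1$, a sequence $b=(b_n)_{n\ge1}$ of nonnegative integers is {\em $F$-geometric with coefficient $t>0$} if
\begin{equation}\label{eq23}
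|b_n-t\alpha^n|\le F\quad\mbox{for all } n.
\end{equation}
It is {\em primitive} if no prime divides all but finitely many of its terms. Primitivity is necessary for strong completeness. Our main result says that it is also sufficient, unless $t$ lies in a small set.

\begin{theorem}\label{th21}
Let $1<\alpha<\varphi$ be separated with constant $Q$. There is a set $\sE_\alpha\subset(0,\infty)$ with
\begin{equation}\label{eq24}
\dim_H\sE_\alpha\le1-\kappa,\qquad \kappa:=\frac{\log2}{\ell_0\log Q},
\end{equation}
such that, for every $t\notin\sE_\alpha$ and every $F$, each primitive $F$-geometric sequence with coefficient $t$ is strongly complete.
\end{theorem}

For Graham's sequences we obtain the following.

\begin{theorem}\label{th22}
Let $1<\alpha<\varphi$, and let $G_\alpha$ be the set of $t>0$ for which $S(t,\alpha)$ is not strongly complete.

{\rm(a)} If $\alpha$ is separated, and in particular if $\alpha$ is rational, then $\dim_HG_\alpha<1$.

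{\rm(b)} $\dim_HG_{3/2}\le6/7$.

{\rm(c)} If $\alpha$ is a Pisot number, then $G_\alpha$ has Lebesgue measure zero.
\end{theorem}

The bound $\varphi$ is best possible. Indeed, the tails of $S(t,\alpha)$ are the sequences $S(t\alpha^m,\alpha)$, so for $\alpha\ge\varphi$ none of these sequences is strongly complete, by \cite{vD26}.

The proof is arranged as follows. In \S3 we introduce the tree of remainders and compare it with a pair of affine maps of the line. In \S4 we show that, for a separated base, the tree generated by these maps has a branching point at all but a vanishing proportion of its levels. In \S5 we show that a primitive sequence which is not strongly complete has a property that we call rigidity. In \S6 we count rigid sequences, using \S4, and deduce Theorem~\ref{th21}. Theorem~\ref{th22} is proved in \S7.

\section{Trees of Remainders}

Let $T_0(u)=\alpha u$ and $T_1(u)=\alpha u-1$. For a word $w=w_1\cdots w_k$ in the digits $0,1$, applying $T_{w_1},\dots,T_{w_k}$ in that order gives
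\begin{equation}\label{eq31}
T_w(u)=\alpha^ku-\sum_{i=1}^kw_i\alpha^{k-i}.
\end{equation}
Since $c-T_1(u)=T_0(c-u)$, the reflection $u\mapsto c-u$ interchanges the two maps. Define
$$D(u):=\min(u,c-u),\qquad I:=[\eta,c-\eta],\qquad \delta:=\frac{(\alpha-1)\eta}3,$$
$$S:=[\sigma^-,\sigma^+]:=\Bigl[\frac{1+2\eta}\alpha,\ \frac{c-2\eta}\alpha\Bigr].$$
By \eqref{eq21} we have $\sigma^+=1+2\eta=\alpha\sigma^-$. The intervals $S\subset I$ are both symmetric about $c/2$.

At a point $u\in I$, the digit $0$ is {\em permitted} if $u\le\sigma^+$, and the digit $1$ is permitted if $u\ge\sigma^-$. Thus some digit is always permitted, and both are permitted on $S$.

\begin{lemma}\label{le31}
{\rm(a)} If the digit $e$ is permitted at $u\in I$, then $D(T_e(u))\ge\eta+3\delta$.

{\rm(b)} On a path that starts in $I$ and uses only permitted digits, any $\ell_0$ consecutive points include a point of $S$.
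\end{lemma}

\begin{proof}
For (a) we may take $e=0$, by symmetry. Then $T_0(u)\in[\alpha\eta,c-2\eta]$, and $2\eta>\alpha\eta=\eta+3\delta$.

For (b), suppose by symmetry that $\eta\le u<\sigma^-$. Then $T_0(u)<\sigma^+$, so the path cannot jump over $S$. It is multiplied by $\alpha$ until it enters $S$. This takes at most $\ell_0-1$ steps, since $\alpha^{\ell_0-1}\eta\ge\sigma^-$.
\end{proof}

Now let $b$ be an $F$-geometric sequence. A {\em node} is a pair of integers $(n,y)$, with {\em level} $n$, {\em value} $y$ and {\em position} $y/b_n$. We only use levels at which $b_n>0$. The {\em descendant} of $(n,y)$ along a word $w$ of length $k\ge0$ is
$$\Bigl(n-k,\ y-\sum_{i=1}^kw_ib_{n-i}\Bigr),$$
and it is a {\em child} if $k=1$. No condition is imposed on the intermediate nodes. A node with position $u$ is {\em central} if $D(u)\ge\eta$, and {\em inner} if $D(u)\ge\eta+\delta$. Put $C_0:=c/\delta+1$.

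\begin{lemma}\label{le32}
Given $F$ and $L\ge\ell_0$ there is a number $B$ with the following property. Suppose that $b$ is $F$-geometric and $b_i\ge B$ for all $i\ge s$. Let $v$ be a central node with level $n>s$ and position $u$.

{\rm(a)} If $w$ has length at most $\min(L,n-s)$, then the descendant of $v$ along $w$ has position within $\delta$ of $T_w(u)$.

{\rm(b)} The node $v$ has an inner child.

{\rm(c)} If $\ell\le n-s$, then at least $2^{\lfloor\ell/\ell_0\rfloor}$ words of length $\ell$ lead from $v$ to central nodes.

{\rm(d)} There is a set $\sW_L$ of at most $C_0\alpha^L$ words of length $L$, depending only on $\alpha$ and $L$, such that if $n\ge s+L$ then some word of $\sW_L$ leads from $v$ to a central node.
\end{lemma}

\begin{proof}
For $0\le i\le k\le L$, \eqref{eq23} gives $|b_{n-i}-\alpha^{k-i}b_{n-k}|\le2F\alpha^L$. By \eqref{eq31} the error in (a) is therefore at most $2F\alpha^L(c+L)/B$, which is at most $\delta$ for large $B$.

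Part (b) follows from (a) and Lemma~\ref{le31}(a). By Lemma~\ref{le31}(b) there are at least two permitted words of length $\ell_0$ starting at $u$, and by (a) both lead from $v$ to central nodes. Iterating this, and using (b) for the remaining steps, proves (c).

For (d), cut $I$ into at most $C_0\alpha^L$ intervals of length at most $\delta\alpha^{-L}$. In each interval choose a point and a permitted word $w$ of length $L$ starting there, and let $\sW_L$ consist of these words. Then $D(T_w(u))\ge\eta+2\delta$ on the whole interval, and (a) applies.
\end{proof}

\section{Branching at Almost All Levels}

For $u\in I$ and $k\ge0$, let $A_k(u)$ be the set of all points $T_w(u)$ with $w$ of length $k$. Here $w$ need not be permitted. Call the time $k$ {\em good} for $u$ if $A_k(u)$ meets $S$, and {\em bad} otherwise. Let $f(L)$ be the largest number of bad times in $[0,L)$, over all $u\in I$.

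\begin{theorem}\label{th41}
If $\alpha$ is separated, then $f(L)/L\to0$ as $L\to\infty$.
\end{theorem}

The main step is to find a fixed proportion of good times lying in arbitrarily long runs.

\begin{lemma}\label{le42}
Let $\alpha$ be separated. There is $\theta\in(0,1)$ such that, for every $H$, all $L\ge L_0(H)$ and every $u\in I$, at least $\theta L$ times belong to runs of at least $H$ consecutive good times contained in $[0,L)$.
\end{lemma}

\begin{proof}
Choose an integer $C$ with $\alpha^C>cQ$, and put
$$h:=\frac{\log2}{2\ell_0},\qquad \gamma:=\frac{h^2}{15C},\qquad \theta:=\frac\gamma{4C},\qquad r_k:=c\alpha^{-k}.$$
Let $u_0=u,u_1,u_2,\dots$ be the random permitted path that tosses a fair coin at each visit to $S$.

A {\em detour} on a block $[\tau,\tau+\ell]$ of the path is a word $w$ of length $\ell$ for which
$$d:=T_w(u_\tau)-u_{\tau+\ell}\ne0.$$
If we substitute $w$ for the digits of the block and keep all other digits, then the point at time $j\ge\tau+\ell$ is shifted by $d\alpha^{j-\tau-\ell}$. By \eqref{eq31}, the shifts from non-overlapping blocks add. We say that the detour {\em matures} at time $j\ge\tau+\ell$ if its shift at time $j$ has absolute value in $(c/\alpha,c]$. Equivalently, $r_{k+1}<|d|\le r_k$ with $k=j-\tau-\ell$.

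\medskip\noindent{\em Step 1: one block.}
Let $\ell\ge\max(\ell_0,1/\gamma)$ be a separating length. Let $\mu$ be the law of $u_{\tau+\ell}$ given the path up to time $\tau$, and put $m_k(x):=\mu([x-r_k,x+r_k])$.

By Lemma~\ref{le31}(b), each word of length $\ell$ has conditional probability at most $2^{-\lfloor\ell/\ell_0\rfloor}\le e^{-h\ell}$. By \eqref{eq22}, distinct words have endpoints at least $Q^{-\ell}>r_{C\ell}$ apart. Hence $m_0=1$ and $m_{C\ell}\le e^{-h\ell}$ on the support of $\mu$, so
\begin{equation}\label{eq41}
h\ell\le\sum_{0\le k<C\ell}\int\log\frac{m_k}{m_{k+1}}\,d\mu.
\end{equation}
Partition $\rr$ into consecutive half-open intervals $J_i$ of length $r_{k+1}$. For $x\in J_i$ we have $m_{k+1}(x)\ge\mu(J_i)$, and $m_k(x)\le\mu(J_{i-2}\cup\dots\cup J_{i+2})$ because $\alpha<2$. Therefore $\int(m_k/m_{k+1})\,d\mu\le5$.

Let $p_k:=\mu\{m_k>m_{k+1}\}$. Since $\log z\le\sqrt z$, the Cauchy--Schwarz inequality bounds the $k$th integral in \eqref{eq41} by $\sqrt{5p_k}$. A second application gives $\sum_{k<C\ell}p_k\ge h^2\ell/(5C)=3\gamma\ell$. There are at most $2\gamma\ell$ values of $k$ below $\gamma\ell$, so
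\begin{equation}\label{eq42}
\sum_{\gamma\ell\le k<C\ell}p_k\ge\gamma\ell.
\end{equation}
Whenever $m_k(u_{\tau+\ell})>m_{k+1}(u_{\tau+\ell})$, the block has a detour that matures at time $\tau+\ell+k$.

\medskip\noindent{\em Step 2: many blocks.}
Call a time $j$ {\em $\ell$-ripe} if a detour on some block $[\tau,\tau+\ell]$ matures at $j$, where $\ell$ divides $\tau$ and $\gamma\ell\le j-\tau-\ell<C\ell$. Such a block lies in
\begin{equation}\label{eq43}
[\,j-(C+1)\ell,\ j-\gamma\ell\,],
\end{equation}
and at most $C$ blocks can serve a given $j$. For large $L$ there are at least $L/(2\ell)$ blocks with $\tau+(C+1)\ell\le L$. By \eqref{eq42}, the expected number of $\ell$-ripe times in $[0,L)$ is then at least $\gamma L/(2C)=2\theta L$.

Choose integers $0\le a\le a'$ with $\alpha^a\eta\ge c$ and $c\alpha^{a-a'}\le\sigma^+-\sigma^-$. Put $G:=H+a'$, and choose $M$ with $\theta M/2\ge\alpha^{G+1}$. Choose separating lengths $\ell_1<\dots<\ell_M$ with
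$$\ell_1\ge\max(\ell_0,G/\gamma),\qquad \gamma\ell_{i+1}\ge(C+1)\ell_i.$$
Let $X_j\le M$ be the number of $i$ for which $j$ is $\ell_i$-ripe. For all large $L$, uniformly in $u$, some realization of the path has $\sum_{j<L}X_j\ge2\theta LM$. Fix this realization. It has at least $\theta L$ times $j<L$ with $X_j\ge\theta M$.

\medskip\noindent{\em Step 3: a run of good times.}
Fix one such $j$. By \eqref{eq43}, there are at least $\theta M$ detours that mature at $j$, on non-overlapping blocks which all end by time $j-G$. At least half of their shifts have the same sign. We take this sign to be negative; the other case is its reflection.

Let $a'\le g\le G$. Apply none of these negative detours, then one of them, then two, and so on. This gives a decreasing chain of points of $A_{j-g}(u)$. The chain starts at $u_{j-g}\in I$, and its steps lie in $(c\alpha^{-g-1},c\alpha^{-g}]$. By the choice of $M$, it ends below $0$.

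Now apply $T_0$ to the chain $a$ times. We obtain a chain in $A_{j-g+a}(u)$ that starts at or above $c$, ends below $0$, and has steps at most $\sigma^+-\sigma^-$. It must meet $S$. Thus all times in
$$[\,j-G+a,\ j-a'+a\,]\subset[0,L)$$
are good. Each of these runs has more than $H$ elements, and different $j$ give different right endpoints. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th41}]
For any $u\in I$, an interval of $x$ consecutive times contains at most $f(x)$ bad times. To see this, follow a permitted path to the start of the interval and use the point reached as a new root. So $f$ is subadditive, and $\beta:=\lim f(L)/L$ exists. Given $\varepsilon>0$, there is $C_\varepsilon$ with $f(x)\le(\beta+\varepsilon)x+C_\varepsilon$ for all $x$.

Remove from $[0,L)$ the runs supplied by Lemma~\ref{le42}. What remains consists of at most $L/H+1$ intervals, of total length at most $(1-\theta)L$. Hence, for $L\ge L_0(H)$,
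$$f(L)\le(\beta+\varepsilon)(1-\theta)L+C_\varepsilon(L/H+1).$$
Let $L\to\infty$, then $H\to\infty$, then $\varepsilon\to0$. We get $\beta\le(1-\theta)\beta$, so $\beta=0$.
\end{proof}

\section{Rigidity of Incomplete Sequences}

A node $v$ is {\em $(K,s)$-sparse} if, at each level $n\ge s$, the values of any two distinct central descendants of $v$ differ by more than $K$. Different words are allowed to lead to the same descendant. The sequence $b$ is {\em $K$-rigid} if there is $s_0$ such that every level $n\ge s_0$ contains a central $(K,s_0)$-sparse node.

The next result does not need separation.

\begin{theorem}\label{th51}
Let $1<\alpha<\varphi$, and let $b$ be a primitive $F$-geometric sequence that is not strongly complete. Then $b$ is $K$-rigid for every $K$.
\end{theorem}

\begin{proof}
Some tail $b_m,b_{m+1},\dots$ is incomplete. For $n>m$, let $\Sigma_n$ be the set of subset sums of $b_m,\dots,b_{n-1}$, including $0$. Call a central node $(n,y)$ {\em missing} if $y\notin\Sigma_n$. If $(n',y')$ is any descendant of a missing node and $n'>m$, then $y'\notin\Sigma_{n'}$.

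Let $y$ be a large integer that the tail does not represent, and let $n$ be the largest level with $y/b_n\ge\eta$. Since $b_{n+1}/b_n<2$, we have $y/b_n<2\eta<c-\eta$. So $(n,y)$ is missing. Thus missing nodes occur at arbitrarily high levels, and by Lemma~\ref{le32}(b) they occur at all large levels.

For each $d\ge1$, the residues modulo $d$ that $b$ takes infinitely often generate $\zz/d\zz$. Otherwise some prime factor of $d$ would divide all but finitely many terms. We can therefore choose $s>m$ so that $\Sigma_s$ meets every residue class modulo every $d\le K$, and so that Lemma~\ref{le32}(b) applies above level $s$.

Put $X:=\max(cb_s,\max\Sigma_s)$. For a missing node $v$ of level at least $s$, define
$$R(v):=\{z\in\zz\cap[0,X]:\ (s,z)\mbox{ is a descendant of }v\}.$$
This set is nonempty, because $v$ has a central descendant at level $s$. It is disjoint from $\Sigma_s$. It can only shrink when $v$ is replaced by a central descendant.

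Let $\nu(n)$ be the least value of $|R(v)|$ over missing nodes of level $n$. Each missing node above level $s$ has a missing child, so $\nu(n)$ is nondecreasing. It is bounded by $X+1$, and hence constant for $n\ge s_0$, say.

Let $v$ attain the minimum at some level $n\ge s_0$. Every central descendant $v'$ of $v$ of level at least $s_0$ has $R(v')\subset R(v)$ and $|R(v')|\ge|R(v)|$. So $R(v')=R(v)$.

Suppose that $(n',y)$ and $(n',y+d)$ are two such descendants, with $1\le d\le K$. The descendants of the second are those of the first, translated by $d$. Consequently, for integers $z,z+d\in[0,X]$,
$$z\in R(v)\iff z+d\in R(v).$$
As $R(v)$ is nonempty, it contains all the integers of $[0,X]$ in some residue class modulo $d$. It therefore meets $\Sigma_s$, a contradiction. Hence $v$ is $(K,s_0)$-sparse.
\end{proof}

\section{Counting Rigid Sequences}

\begin{theorem}\label{th61}
Let $1<\alpha<\varphi$ be separated with constant $Q$, let $F\ge1$, and put $K:=6F$. The set of coefficients of $K$-rigid $F$-geometric sequences has Hausdorff dimension at most $1-\kappa$, with $\kappa$ as in \eqref{eq24}.
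\end{theorem}

\begin{proof}
We shall use the following consequence of \eqref{eq23}:
\begin{equation}\label{eq61}
|b_j-\alpha b_{j-1}|\le3F.
\end{equation}
Fix $0<\varepsilon<1/4$. By Theorem~\ref{th41}, choose $L\ge\ell_0$ with $f(L)\le\varepsilon L$ and $C_0\le e^{\varepsilon L}$. Let $\ell$ tend to infinity through separating lengths, and set
$$N:=\Bigl\lceil\frac{(1+\varepsilon)\ell\log Q}{\log\alpha}\Bigr\rceil,\qquad s:=\lfloor\sqrt N\rfloor.$$
Let $\sB_N$ be the class of $F$-geometric sequences that satisfy $\alpha^s/s\le b_s\le s\alpha^s$ and have a central $(K,s)$-sparse node at level $N+\ell$. We call such a node a {\em root}. Every $K$-rigid $F$-geometric sequence belongs to $\sB_N$ once $\ell$ is large enough.

For large $\ell$, every $b\in\sB_N$ has coefficient $t\ge1/(2s)$ and satisfies $b_i\ge b_s-2F$ for $i\ge s$. In particular Lemma~\ref{le32} applies to all of $\sB_N$.

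Call a pair $\bigl((b_s,\dots,b_{N-1}),\,y\bigr)$ {\em admissible} if it comes from a sequence $b\in\sB_N$ and a central descendant $(N,y)$ of one of its roots. We estimate the number of admissible pairs in two ways.

\medskip\noindent{\em Step 1: each sequence gives many pairs.}
By Lemma~\ref{le32}(c), at least $2^{\lfloor\ell/\ell_0\rfloor}$ words lead from a root to central nodes of level $N$. By \eqref{eq22} and \eqref{eq23}, the values given by two different words differ by at least
$$t\alpha^NQ^{-\ell}-F\ell\ \ge\ \frac{Q^{\varepsilon\ell}}{2s}-F\ell\ >\ 0.$$
So each tuple $(b_s,\dots,b_{N-1})$ coming from $\sB_N$ occurs in at least $2^{\lfloor\ell/\ell_0\rfloor}$ admissible pairs.

\medskip\noindent{\em Step 2: a path with many exact meetings.}
For each admissible pair, fix a sequence $b$ and a root from which it comes. For a central node $v$ above level $s$, let $\rho(v)$ be the number of its inner descendants at level $s$. By Lemma~\ref{le32}(b),
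$$1\le\rho(v)\le cb_s+1\le2^s,$$
and $\rho$ does not increase on passing to descendants.

Put $n_k:=N-kL$. Let $m$ be the largest integer with $n_m>s$, and write $r:=n_m$. We define central nodes $v_k=(n_k,y_k)$ for $0\le k\le m$, starting from $v_0=(N,y)$. For $k<m$, call block $k$ {\em regular} if every central descendant $v$ of $v_k$ of level at least $n_{k+1}$ satisfies
\begin{equation}\label{eq62}
\rho(v)>\rho(v_k)/2.
\end{equation}
If block $k$ is regular, let $v_{k+1}$ be a central descendant of $v_k$ along a word of $\sW_L$. Otherwise take a node $v$ violating \eqref{eq62}, and let $v_{k+1}$ be a central descendant of $v$ at level $n_{k+1}$. In either case fix the word used. Each irregular block at least halves $\rho$, so there are at most $s$ of them.

Suppose that block $k$ is regular, and let $u$ be the position of $v_k$. Let $i\in[0,L)$ be a good time for $u$, and choose a word $e$ of length $i$ with $T_e(u)\in S$. By Lemmas~\ref{le31}(a) and \ref{le32}(a), the words $e0$ and $e1$ lead from $v_k$ to two central nodes of level $j:=n_k-i-1$. By \eqref{eq62}, each of them has more than half of the inner descendants of $v_k$ at level $s$. They therefore have one in common. We call the index $j$ a {\em pivot}.

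The number of indices in $[r,N)$ that are not pivots is at most $\varepsilon N+sL\le2\varepsilon N$.

\medskip\noindent{\em Step 3: encoding.}
Assign to the admissible pair the following code:
\begin{enumerate}
\item[(C1)] the numbers $b_s,\dots,b_{r-1}$ and $y_m$;
\item[(C2)] the $m$ words leading from $v_k$ to $v_{k+1}$;
\item[(C3)] the set of non-pivots $j\in[r,N)$, together with the integer $b_j-\lfloor\alpha b_{j-1}\rfloor$ for each of them.
\end{enumerate}
Let $w_i$ denote the digit in (C2) that multiplies $b_i$. Then
\begin{equation}\label{eq63}
y_k=y_m+\sum_{r\le i<n_k}w_ib_i.
\end{equation}

\noindent{\bf Claim.} {\em The code determines the admissible pair.}

\medskip
Suppose that two pairs, coming from sequences $b$ and $b'$, have the same code. Put $\Delta_i:=b_i'-b_i$. By \eqref{eq63} it is enough to show that $\Delta_i=0$ for $s\le i<N$.

If not, let $j\ge s$ be the least index with $\Delta_j\ne0$. By (C1) we have $j\ge r$, and by (C3) $j$ is a pivot. Let it lie in block $k$. From \eqref{eq61} we get $|\Delta_j|\le K$ and $|\Delta_{i+1}|\le2|\Delta_i|+K$. Hence
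\begin{equation}\label{eq64}
1\le|\Delta_j|\le K,\qquad \sum_{j\le i<n_k}|\Delta_i|\le2^{L+1}K.
\end{equation}

Since $j$ is a pivot for $b$, there are digit strings $(g_i^0)$ and $(g_i^1)$, indexed by $s\le i<n_k$, with the following properties. They agree for $i>j$, they have $g_j^0=0$ and $g_j^1=1$, and
$$y_k-\sum_ig_i^0b_i=y_k-\sum_ig_i^1b_i=z,$$
where $(s,z)$ is inner.

Apply the same two strings to the node $(n_k,y_k')$ in the tree of $b'$. By \eqref{eq63} for both sequences, they lead to the values
$$z_0=z+\sum_{j\le i<n_k}(w_i-g_i^0)\Delta_i,\qquad z_1=z+\sum_{j\le i<n_k}(w_i-g_i^1)\Delta_i$$
at level $s$. By \eqref{eq64}, both lie within $2^{L+1}K$ of $z$, and this is less than $\delta b_s$ for large $\ell$. Since $b_s'=b_s$, the nodes $(s,z_0)$ and $(s,z_1)$ are central for $b'$. They are descendants of its root, and $z_0-z_1=\Delta_j$. This contradicts the sparseness of that root, and proves the claim.

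\medskip\noindent{\em Step 4: the count.}
There are $e^{o(N)}$ possibilities for (C1). In (C2), the irregular blocks and their words can be chosen in at most $(N+1)^s2^{Ls}=e^{o(N)}$ ways. The words of the regular blocks can be chosen in at most $(C_0\alpha^L)^m\le e^{\varepsilon N}\alpha^N$ ways. By \eqref{eq61}, the number of possibilities for (C3) is at most
$$(6F+2)^{2\varepsilon N}\sum_{i\le2\varepsilon N}\binom Ni.$$
Altogether there are at most $\alpha^{(1+\psi(\varepsilon)+o(1))N}$ admissible pairs, where $\psi(\varepsilon)\to0$ as $\varepsilon\to0$ with $F$ fixed.

By the choice of $N$ we have $2^{\lfloor\ell/\ell_0\rfloor}=\alpha^{(\kappa/(1+\varepsilon)+o(1))N}$. By Step~1, the term $b_{N-1}$ therefore takes at most $\alpha^{(\lambda+o(1))N}$ values on $\sB_N$, where
$$\lambda:=1+\psi(\varepsilon)-\frac\kappa{1+\varepsilon}.$$
Each value confines the coefficient $t$ to an interval of length $2F\alpha^{1-N}$. The coefficient of any $K$-rigid $F$-geometric sequence lies in one of these intervals for every sufficiently large separating length $\ell$. So the set of these coefficients has Hausdorff dimension at most $\lambda$. Now let $\varepsilon\to0$.
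\end{proof}

\begin{proof}[Proof of Theorem~\ref{th21}]
Let $\sE_\alpha$ be the union over all integers $F\ge1$ of the sets in Theorem~\ref{th61}. The bound there does not depend on $F$, so \eqref{eq24} holds. A primitive $F$-geometric sequence that is not strongly complete is $6F$-rigid by Theorem~\ref{th51}, so its coefficient lies in $\sE_\alpha$.
\end{proof}

\section{The Sequences $\lfloor t\alpha^n\rfloor$}

The sequence $S(t,\alpha)$ is $1$-geometric. Let $Z_\alpha$ be the set of $t>0$ for which it is not primitive. We write $\{x\}$ for the fractional part of $x$.

\begin{lemma}\label{le71}
We have $\dim_HZ_\alpha<1$, and $Z_{3/2}$ is countable.
\end{lemma}

\begin{proof}
If a prime $p$ divides $\lfloor t\alpha^n\rfloor$ for all $n\ge n_0$, then $\xi:=t/p$ satisfies
\begin{equation}\label{eq71}
\{\xi\alpha^n\}<1/2\quad\mbox{for all } n\ge n_0.
\end{equation}
It suffices to bound the set of such $\xi$ for fixed $n_0$.

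Choose $k$ with $\alpha^k>4$. Consider the intervals $[i,i+1/2)$ with $i\in\zz$. The image of one of them under multiplication by $\alpha^k$ meets at most $\alpha^k/2+2$ of them. Hence the set defined by \eqref{eq71} has dimension at most
$$\frac{\log(\alpha^k/2+2)}{\log\alpha^k}<1.$$

For $\alpha=3/2$ we follow Mahler \cite{Ma68}. Put $a_n:=\lfloor\xi\alpha^n\rfloor$. By \eqref{eq71}, the integer $2a_{n+1}-3a_n$ lies in $(-1,3/2)$ for $n\ge n_0$. It is thus $0$ or $1$, and is determined by the parity of $a_n$. So $a_{n_0}$ determines $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th22}(a) and (b)]
By Theorem~\ref{th21} we have $G_\alpha\subset\sE_\alpha\cup Z_\alpha$, and (a) follows from Lemma~\ref{le71}. For $\alpha=3/2$ we have $c=2$ and $\eta=1/10$. Since $(3/2)^6<12<(3/2)^7$, we get $\ell_0=7$. We may take $Q=2$, so $\kappa=1/7$, which gives (b).
\end{proof}

For Pisot bases we contradict rigidity directly. An {\em expansion} of $u$ is a sequence of digits $w_i\in\{0,1\}$ with $u=\sum_{i\ge1}w_i\alpha^{-i}$. We use three known results.

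\begin{enumerate}
\item[(F1)] (Garsia \cite{Ga62}) If $\alpha$ is a Pisot number, the nonzero values at $\alpha$ of polynomials with coefficients $0,\pm1$ are bounded away from $0$.
\item[(F2)] (Baker \cite{Ba20}) If $1<\alpha<\varphi$ and $0<u<c$, then for every $p$ sufficiently close to $1/2$ there is an expansion of $u$ in which the digit $0$ has limiting frequency $p$.
\item[(F3)] (Weyl; see \cite[Ch.~1, \S4]{KN74}) If $\alpha>1$, then $(t\alpha^n)$ is uniformly distributed modulo one for almost every real $t$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th22}(c)]
Let $u\in I$. By (F1), the number of points of $A_k(u)$ in $[0,c]$ is bounded by some $M$ independent of $k$. By (F2), $u$ has $M+1$ expansions with distinct frequencies of zeros, all in $(0,1)$. For large $k$, their prefixes of length $k$ have distinct digit sums, and each prefix sends $u$ into $(0,c)$. Two of these prefixes, $w$ and $w'$, must satisfy $T_w(u)=T_{w'}(u)$. By \eqref{eq31}, $T_w=T_{w'}$ identically.

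Any point of $(0,c)$ can be moved into $I$ by a power of $T_0$ or of $T_1$. By Lemma~\ref{le31}(a), we may therefore append a common suffix to $w$ and $w'$ so that $D(T_w(u))\ge\eta+3\delta$. Then $D(T_w(\cdot))\ge\eta+2\delta$ near $u$. Since $I$ is compact, there is $L\ge\ell_0$ such that every $u\in I$ admits words $w,w'$ of a common length $k\le L$ with
\begin{equation}\label{eq72}
\sum_{i=1}^k(w_i-w_i')\alpha^{-i}=0,\qquad \sum_{i=1}^k(w_i-w_i')\ne0,\qquad D(T_w(u))\ge\eta+2\delta.
\end{equation}

Next we show that for almost every $t$ there are infinitely many $n$ with
\begin{equation}\label{eq73}
\{t\alpha^{n-i}\}>1-\frac1{2L}\quad\mbox{for } 1\le i\le L.
\end{equation}
Let $d$ be the degree of $\alpha$. By (F3) and Weyl's criterion, for almost every $t$ the vectors $t\alpha^n(1,\alpha,\dots,\alpha^{d-1})$ are uniformly distributed in $\rr^d/\zz^d$. Write $\alpha^i=\sum_{j<d}a_{ij}\alpha^j$ with integers $a_{ij}$. Consider the set of $x\in\rr^d/\zz^d$ such that
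$$\Bigl\{\sum_ja_{ij}x_j\Bigr\}>1-\frac1{2L}\quad\mbox{for } 0\le i<L.$$
It is open, and it contains $-\tau(1,\alpha,\dots,\alpha^{d-1})$ for small $\tau>0$. So it is visited infinitely often, which proves \eqref{eq73}.

Take such a $t$, a large $n$ satisfying \eqref{eq73}, and any central node of level $n$ for $b=S(t,\alpha)$. Let $w,w'$ be the words given by \eqref{eq72} at its position. By Lemma~\ref{le32}(a), they lead to central nodes. By the first relation in \eqref{eq72}, the values of these nodes differ by the integer
$$\sum_{i=1}^k(w_i-w_i')b_{n-i}=-\sum_{i=1}^k(w_i-w_i')\{t\alpha^{n-i}\}.$$
Its absolute value is at most $L$. By \eqref{eq73} it lies within $1/2$ of the nonzero integer $-\sum_i(w_i-w_i')$, so it is not $0$.

This happens for arbitrarily large $n$, so $b$ is not $L$-rigid. By Theorem~\ref{th51}, $b$ is strongly complete unless $t\in Z_\alpha$, and $Z_\alpha$ has measure zero by Lemma~\ref{le71}.
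\end{proof}

We close with what the argument does not give. It does not identify the exceptional values of $t$, and we do not know whether $G_\alpha$ has dimension zero for rational $\alpha$. The saving $\kappa$ comes entirely from Step~1 of \S6. Dimension zero for $\sE_\alpha$ would follow if sparse roots, placed high enough, always had $\alpha^{N-o(N)}$ central descendants at level $N$.

Two kinds of base below $\varphi$ are not covered. The first are the non-Pisot roots of polynomials with coefficients $0,\pm1$, which include the Salem numbers. The second are any transcendental numbers that fail to be separated. Theorem~\ref{th51} holds for these bases too, so for them it remains only to show that almost every $S(t,\alpha)$ fails to be $K$-rigid for some $K$.

\end{document}
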